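\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mbi}{\mathbf{i}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\title{Front stability despite remnant instability: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faye, Holzer, Scheel and Siemer proved that a critical Fisher-KPP front, forced by a damped Swift-Hohenberg equation, can be nonlinearly stable although no exponential weight stabilizes its essential spectrum. We give a short, self-contained proof of their theorem. One explicit Fourier multiplier absorbs the forcing in the leading edge. One explicit barrier then controls the rest of the solution, nonlinear terms included, and gives the decay rate $t^{-3/2}$. The argument needs no resolvent estimates, no Evans function, no nonlinear iteration, and no earlier stability result for the scalar front. It also applies to a larger set of parameters.
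\end{abstract}

\section{Introduction}

A front that advances into an unstable state cannot be stable against all small perturbations, since these grow when placed far ahead of the interface. The classical remedy is to require exponential decay in the leading edge and to measure solutions in the corresponding weight \cite{sattinger}. For a pulled front of minimal speed, only one decay rate is available. In a system, the resulting weight may amplify a second component that would otherwise decay. The essential spectrum is then unstable in every exponential weight, and one speaks of a \emph{remnant instability} \cite{sandstede00}.

Faye, Holzer, Scheel and Siemer \cite{FHSS} showed that a front can be stable nonetheless. Their model is
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t u= d\partial_{xx}u+s\partial_x u+f(u)+\beta v,\\
\partial_t v= -(\partial_{xx}+1)^2v+s\partial_x v+\mu v,
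\end{cases}\qquad t>0,\quad x\in\R,
\end{equation}
with $f(u)=\alpha u(1-u^2)$, $d,\alpha>0$, $\mu<0$ and $\beta\in\R$. Throughout,
\[
s\coloneqq2\sqrt{d\alpha},\qquad \eta\coloneqq\frac{s}{2d}=\sqrt{\alpha/d}.
\]
The critical front is the stationary solution $(Q,0)$ in which $Q$ decreases from $1$ at $-\infty$ to $0$ at $+\infty$; see \cite{AW78} for its existence. The equation for $Q$, linearized at $0$, has the double eigenvalue $-\eta$, so $Q(x)=O(\me^{-\gamma x})$ for every $\gamma\in(0,\eta)$. We need no further information on $Q$.

\paragraph{Nonlinear asymptotic stability.}
Write $u=Q+P$ and introduce the two weights
\begin{equation}\label{eq:weights}
\omega(x)\coloneqq\min\{\me^{\delta x},\me^{-\eta x}\},\qquad
\omega_v(x)\coloneqq\min\{\me^{\delta_v x},\me^{-\gamma x}\},
\end{equation}
where $\delta,\delta_v>0$ and $0<\gamma<\eta$. The first is dictated by the front. The second is weak enough for $v$ to decay. The main theorem of \cite{FHSS} concerns a region $\Pi$ of parameters with a remnant instability, which we recall in Section~\ref{sec:region}.

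\begin{thm}[Stability of the front -- informal version]\label{thm:informal}
Let $(d,\alpha,\mu)\in\Pi$ and $\beta\neq0$. Small localized perturbations of $(Q,0)$ give global solutions, and $P=E+\omega p$ with
\[
|E(t,x)|+|v(t,x)|\lesssim \me^{-\theta t}\omega_v(x),\qquad |p(t,x)|\lesssim\frac{1+|x|}{(1+t)^{3/2}},
\]
for some $\theta>0$. However, $P/((1+|x|)\omega)$ is unbounded unless $v\equiv0$.
\end{thm}

The precise statement is Theorem~\ref{thm:main}. The proof in \cite{FHSS}, which is the only one we know of, uses the pointwise semigroup method of \cite{zumbrun98}. It constructs the resolvent kernel of the linearization at the front in six spatial configurations and three spectral regimes, inverts the Laplace transform along contours depending on $(t,x,y)$, imports the scalar estimates of \cite{faye19}, and closes a nonlinear iteration. We replace these steps by two constructions with constant coefficients: a correction in the leading edge (Proposition~\ref{prop:corr}) and a barrier (Proposition~\ref{prop:barrier}).

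\paragraph{Relation to earlier work.}
The splitting $P=E+\omega p$ and the reason for the condition $3\gamma>\eta$ below are due to \cite{FHSS}. Our correction divides by the difference of the two dispersion relations. This is the usual linear normal form, and the same denominators occur in the asymptotic resolvent kernel of \cite{FHSS}. The influence of their zeros on spreading was studied in \cite{holzer14,holzerscheel14}, and for nonlinear resonances in \cite{faye17}. Here we subtract the poles directly in the wavenumber plane, which makes a Laplace transform in time unnecessary. Gar\'enaux \cite{garenaux} treats a related system, with parameters chosen so that no remnant instability occurs.

For the scalar equation, the rate $t^{-3/2}$ is due to Gallay \cite{gallay94}. Proofs and extensions based on resolvent estimates are given in \cite{faye19,avery21,ibrahim26}. Our barrier follows another tradition. Sub- and supersolutions were used for bistable fronts in \cite{fife77} and for a triangular KPP system in \cite{holzer16}. The idea that the wake of a pulled front acts as a Dirichlet boundary for the heat equation appears in \cite{ebert00}, and it underlies the comparison arguments of Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR}, from whom we borrow it. The price is that we use the maximum principle in the $u$-equation and the inequality $f'\leq f'(0)$, and that we do not obtain the Green's function bounds of \cite{FHSS}.

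\paragraph{Outline.}
Section~\ref{sec:weights} expresses the hypotheses in terms of two polynomials. Section~\ref{sec:proof} contains the entire proof. The appendix checks that our hypotheses hold on all of $\Pi$.

\section{Exponential weights and resonances}\label{sec:weights}

\subsection{The dispersion relations}

In the linearization of \eqref{eq:main} at the origin, the diagonal operators have symbols
\[
\sigma_u(\nu)\coloneqq d\nu^2+s\nu+\alpha=d(\nu+\eta)^2,\qquad
\sigma_v(\nu)\coloneqq-(1+\nu^2)^2+s\nu+\mu .
\]
For $\xi,k\in\R$, expanding the square gives
\begin{equation}\label{eq:g}
\Re\sigma_v(\xi+\mbi k)=g(\xi)-(k^2-1-3\xi^2)^2,\qquad g(\xi)\coloneqq8\xi^4+4\xi^2+s\xi+\mu .
\end{equation}
Thus the convex function $g$ is the growth rate of $v$ relative to $\me^{\xi x}$. Since $\sigma_u(\xi)>0$ unless $\xi=-\eta$, a remnant instability is present exactly when $g(-\eta)>0$.

We call the zeros of
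\[
q(\nu)\coloneqq\sigma_u(\nu)-\sigma_v(\nu)=(1+\nu^2)^2+d\nu^2+\alpha-\mu
\]
\emph{resonances}. The quartic $q$ is even, real, and positive on $\R$. If $\zeta$ is a resonance with $\Re\zeta<0$, then $\pm\zeta,\pm\bar\zeta$ are four distinct zeros. Hence $\zeta$ is non-real and simple. Its temporal exponent is
\[
\lambda_\zeta\coloneqq\sigma_u(\zeta)=\sigma_v(\zeta).
\]

\subsection{The region of validity}\label{sec:region}

\begin{defi}[Admissible parameters]\label{def:adm}
The parameters $(d,\alpha,\mu)$ and the rates $(\gamma,\delta_v,\delta)$ in \eqref{eq:weights} are \emph{admissible} if
\begin{enumerate}[label=\textnormal{(H\arabic*)},itemsep=0pt]
\item $\eta/3<\gamma<\eta$, \ $g(-\gamma)<0$, \ $g(\delta_v)<0$, \ and \ $d\delta^2+s\delta<2\alpha$;
\item $\Re\lambda_\zeta<0$ for every $\zeta$ in the set
$\cZ\coloneqq\{\zeta\,|\,q(\zeta)=0,\ -\eta\leq\Re\zeta\leq-\gamma\}$.
\end{enumerate}
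\end{defi}

The set $\cZ$ is empty or a complex conjugate pair.

We now recall the setting of \cite{FHSS}. For $\Re\lambda>\mu$, the equation $\sigma_v(\nu)=\lambda$ has no purely imaginary root. It has two roots $\nu_{1,2}(\lambda)$ in the left half plane and two roots $\nu_{3,4}(\lambda)$ in the right half plane, as one sees for $\lambda\gg1$. These pairs extend continuously to $\Re\lambda=\mu$. A \emph{resonance pole} is a value $\lambda$ at which $-\eta+\sqrt{\lambda/d}$ coincides with $\nu_1(\lambda)$ or $\nu_2(\lambda)$. Let $\Omega$ be the set of those $\lambda\notin(-\infty,0]$ with $\Re\lambda\geq\mu$ and $|\lambda|<M_l$ that do not lie to the right of the curve $\sigma_v(-\eta+\mbi\R)$, where $M_l$ is a large constant. Set
\[
\gamma_v\coloneqq-\max_{\lambda\in\Omega}\max_{j=1,2}\Re\nu_j(\lambda).
\]
The region $\Pi$ is defined by three conditions: $g(-\eta)>0$, the inequality $3\gamma_v>\eta$, and stability of the resonance poles. As in the proof given in \cite[Section 3.3]{FHSS}, the last condition means that there is no such pole with $\Re\lambda\geq0$. The weights there are smoothed versions of \eqref{eq:weights}, with $\gamma=\gamma_v$, $d\delta^2+s\delta<2\alpha$ and $\delta<2\delta_v$. Smoothing only affects constants.

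\begin{lem}[The region $\Pi$ is admissible]\label{lem:Pi}
Let $(d,\alpha,\mu)\in\Pi$. Then $\gamma_v$ is the positive root of $8\gamma^3+4\gamma=s$. Moreover, \textnormal{(H1)} and \textnormal{(H2)} hold with $\gamma=\gamma_v$ and any $\delta,\delta_v>0$ such that $d\delta^2+s\delta<2\alpha$ and $g(\delta_v)<0$.
\end{lem}

The proof is in Appendix~\ref{sec:app}. The rate $\delta_v$ is not explicit in \cite{FHSS}. We also show in the appendix that the decay of $v$ asserted there forces $g(\delta_v)<0$, so this requirement loses nothing.

\begin{rmk}[A larger region]
A rate $\gamma$ as in \textnormal{(H1)} exists as soon as $g(-\eta/3)<0$, whereas $3\gamma_v>\eta$ amounts to $g(-\eta/3)<\mu$. For example, let $d=\alpha=1/2$ and $-11<\mu<-17/81$. Then $\mu<g(-\eta/3)<0<g(-\eta)$. Condition \textnormal{(H2)} holds because $\zeta\in\cZ$ implies $\Re(\zeta^2)=-1-d/2$, so that $\Re\lambda_\zeta<\alpha-d-d^2/2<0$. These parameters have a remnant instability and are admissible, but they lie outside $\Pi$.
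\end{rmk}

\section{Proof of nonlinear stability}\label{sec:proof}

\subsection{Outline of the argument}\label{sec:outline}

The function $-\beta q(\partial_x)^{-1}v$ formally solves the linearized $u$-equation in the leading edge, and it decays at the same rate as $v$. Its only defect is that its initial value has tails $\me^{\zeta x}$, $\zeta\in\cZ$, which are too large for the weight $\omega$. By (H2) we can remove these tails at the cost of an exponentially decaying error. This gives a correction $z$. After we subtract $z$ ahead of the front, the $u$-equation has a forcing that is small in the weight $\omega$ there, and the comparison principle finishes the proof.

Fix admissible parameters. Choose $\kappa>0$ so small that $g<0$ on $[-\gamma-\kappa,\delta_v+\kappa]$ and that no resonance satisfies $0<|\Re\zeta+\gamma|\leq\kappa$ or $0<|\Re\zeta+\eta|\leq\kappa$. Then set $a\coloneqq(2\alpha-d\delta^2-s\delta)/3>0$ and choose $\theta\in(0,a]$ with
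\begin{equation}\label{eq:theta}
g\leq-\theta\ \text{ on }[-\gamma-\kappa,\delta_v+\kappa],\qquad \Re\lambda_\zeta\leq-\theta\ \text{ for }\zeta\in\cZ .
\end{equation}
We use the norms
\[
\|\phi\|_\omega\coloneqq\Big\|\frac{\phi}{\omega}\Big\|_\infty+\int_\R(1+|x|)\frac{|\phi|}{\omega}\md x,\qquad
\|\phi\|_+\coloneqq\|\me^{\eta x}\phi\|_{L^\infty(0,\infty)}+\int_0^\infty(1+x)\me^{\eta x}|\phi|\md x,
\]
and measure the real initial data $(P_0,v_0)$ by
\begin{equation}\label{eq:eps}
N\coloneqq\|v_0/\omega_v\|_\infty,\qquad \epsilon\coloneqq\|P_0\|_\omega+\|v_0\|_\omega+N<\infty .
\end{equation}
Constants $C$ do not depend on $t$, $x$ or the data. We need two standard tools.

\paragraph{Shifting a Fourier integral.}
If $m$ is holomorphic near a closed vertical strip and $O(|\nu|^{-2})$ in it, then
\[
\check m(x)\coloneqq\frac1{2\pi\mbi}\int_{\Re\nu=\xi}m(\nu)\me^{\nu x}\md\nu
\]
is the same for all lines $\Re\nu=\xi$ in the strip, by Cauchy's theorem. Suppose that the lines $\Re\nu=\xi\pm\rho$, $\rho>0$, lie in the strip. Using the left one for $x>0$ and the right one for $x<0$, we get
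\begin{equation}\label{eq:shift}
|\check m(x)|\leq\me^{\xi x-\rho|x|}\max_\pm\int_\R|m(\xi\pm\rho+\mbi k)|\md k .
\end{equation}

\paragraph{The comparison principle.}
Let $w$ and $\ell$ be bounded on $(0,t_1)\times\R$. Suppose that
\begin{equation}\label{eq:cp}
\partial_tw-d\partial_{xx}w-s\partial_xw\leq \ell w
\end{equation}
in the sense of distributions, and that $w(t)$ converges in $L^1_{\mathrm{loc}}$ to a nonpositive function as $t\to0$. Then $w\leq0$. Indeed, after multiplying $w$ by an exponential in $t$ we may assume $\ell\geq0$. Testing against the heat kernel with drift gives $\|w_+(t)\|_\infty\leq\|\ell\|_\infty\int_0^t\|w_+(\tau)\|_\infty\md\tau$, and Gronwall's lemma applies.

\subsection{Estimates in the leading edge}

The second equation of \eqref{eq:main} is solved by $v(t)=G_t*v_0$, where $G_t\coloneqq(\me^{t\sigma_v})^\vee$.

\begin{lem}[Decay of $v$]\label{lem:v}
For all $t>0$ and $x\in\R$, we have $|v(t,x)|\leq CN\me^{-\theta t}\omega_v(x)$.
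\end{lem}

\begin{proof}
Since $(k^2-k_0^2)^2\geq(|k|-k_0)^4$ for $k_0\geq0$, formula \eqref{eq:g} gives
\[
\int_\R|\me^{t\sigma_v(\xi+\mbi k)}|\md k\leq Ct^{-1/4}\me^{tg(\xi)},\qquad \xi\in\R,
\]
with $C$ independent of $\xi$. Let $\xi\in\{-\gamma,\delta_v\}$ and $\rho=\kappa\max\{1,t^{-1/4}\}$. Then $tg(\xi\pm\rho)\leq C-\theta t$. For $t\geq1$ this is \eqref{eq:theta}, and for $t\leq1$ it holds because $g$ is a quartic. By \eqref{eq:shift},
\[
\int_\R\me^{-\xi x}|G_t(x)|\md x\leq Ct^{-1/4}\rho^{-1}\me^{-\theta t}\leq C\me^{-\theta t}.
\]
As $|v_0(y)|\leq N\me^{\xi y}$, we obtain $|v(t,x)|\leq CN\me^{-\theta t}\me^{\xi x}$ for both values of $\xi$.
\end{proof}

\begin{prop}[The correction]\label{prop:corr}
There are real functions $z$ and $r$, smooth for $t>0$ and continuous for $t\geq0$, such that
\begin{gather}
\partial_tz=d\partial_{xx}z+s\partial_xz+\alpha z+\beta v+r,\label{eq:z}\\
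|z(t,x)|+|\partial_xz(t,x)|\leq CN\me^{-\theta t}\me^{-\gamma x},\qquad
\|z(0)\|_++\me^{\theta t}\|r(t)\|_+\leq C\|v_0\|_\omega .\label{eq:zest}
\end{gather}
\end{prop}

\begin{proof}
For $t\geq0$, define
\begin{equation}\label{eq:m}
m_t(\nu)\coloneqq-\beta\,\frac{\me^{t\sigma_v(\nu)}}{q(\nu)}
+\beta\sum_{\zeta\in\cZ}\frac{\me^{\lambda_\zeta t}}{q'(\zeta)}\,\frac{\me^{(\nu-\zeta)^2}}{\nu-\zeta}.
\end{equation}
The residues cancel at each $\zeta\in\cZ$. Hence $m_t$ is holomorphic near the strip $-\eta-\kappa\leq\Re\nu\leq-\gamma+\kappa$. For fixed $t$ it is $O(|\nu|^{-4})$ in this strip, since the Gaussian factors decay in the vertical direction. From $q=\sigma_u-\sigma_v$ and $\sigma_u(\nu)-\lambda_\zeta=(\nu-\zeta)(d\nu+d\zeta+s)$ we find
\begin{equation}\label{eq:n}
(\partial_t-\sigma_u)m_t=\beta\me^{t\sigma_v}+n_t,\qquad
n_t(\nu)\coloneqq-\beta\sum_{\zeta\in\cZ}\frac{\me^{\lambda_\zeta t}}{q'(\zeta)}(d\nu+d\zeta+s)\,\me^{(\nu-\zeta)^2}.
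\end{equation}
None of the four lines $\Re\nu=-\gamma\pm\kappa$, $\Re\nu=-\eta\pm\kappa$ contains a resonance. We can therefore bound each term separately, using \eqref{eq:theta}:
\begin{align*}
\me^{\theta t}|m_t(\nu)|&\leq C(1+|\nu|)^{-4}&&\text{on }\Re\nu=-\gamma\pm\kappa,\\
|m_0(\nu)|+\me^{\theta t}|n_t(\nu)|&\leq C(1+|\nu|)^{-4}&&\text{on }\Re\nu=-\eta\pm\kappa .
\end{align*}
Applying \eqref{eq:shift} to $m_t$, $\nu m_t$, $m_0$ and $n_t$ gives
\begin{equation}\label{eq:kernels}
|\check m_t(x)|+|\partial_x\check m_t(x)|\leq C\me^{-\theta t}\me^{-\gamma x-\kappa|x|},\qquad
|\check m_0(x)|+\me^{\theta t}|\check n_t(x)|\leq C\me^{-\eta x-\kappa|x|}.
\end{equation}

Set $z(t)\coloneqq\check m_t*v_0$ and $r(t)\coloneqq\check n_t*v_0$. These functions are real because $\cZ$ is symmetric under conjugation, and they are continuous up to $t=0$ by dominated convergence. For $t>0$, the multipliers and their time derivatives decay faster than any power of $|\nu|$. So we may differentiate under the integrals, and \eqref{eq:n} becomes \eqref{eq:z}.

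The first estimate in \eqref{eq:zest} follows from \eqref{eq:kernels} and $|v_0(y)|\leq N\me^{-\gamma y}$. For the second, \eqref{eq:kernels} and $\me^{\eta y}\leq1/\omega(y)$ give
\[
\me^{\eta x}\big(|z(0,x)|+\me^{\theta t}|r(t,x)|\big)\leq C\int_\R\me^{-\kappa|x-y|}\frac{|v_0(y)|}{\omega(y)}\md y .
\]
Take the supremum in $x$, and also integrate against $1+|x|\leq(1+|x-y|)(1+|y|)$.
\end{proof}

Note that $m_t$ is estimated on the critical lines $\Re\nu=-\eta\pm\kappa$ only at $t=0$. This is why neither the remnant instability nor the absolute spectrum enters.

\subsection{Construction of the barrier}

Consider the piecewise constant operator
\[
\cM\coloneqq\partial_t-d\partial_{xx}-s\partial_x-c(x),\qquad
c(x)\coloneqq\begin{cases}\alpha,&x>0,\\ a-2\alpha,&x<0.\end{cases}
\]

\begin{prop}[The barrier]\label{prop:barrier}
Suppose that $W_0(x)$ and $F(t,x)$ satisfy, for some $C_0$ and all $t>0$,
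\begin{equation}\label{eq:data}
\begin{gathered}
\|W_0\|_++\me^{\theta t}\|F(t)\|_+\leq C_0\epsilon,\\
|W_0(x)|\leq C_0\epsilon\,\me^{\delta x}\quad\text{and}\quad|F(t,x)|\leq C_0N\me^{-\theta t}\me^{\delta_vx}\quad\text{for }x<0 .
\end{gathered}
\end{equation}
Then there are functions $B$ and $b$, continuous for $t>0$, such that $\cM B\geq|F|$ in the sense of distributions, $B(t)$ converges in $L^1_{\mathrm{loc}}$ to some $B(0)\geq|W_0|$ as $t\to0$, and
\begin{equation}\label{eq:Best}
0\leq b\leq CN\me^{-\theta t}\omega_v(x),\qquad 0\leq B-b\leq C\epsilon\,\frac{1+|x|}{(1+t)^{3/2}}\,\omega(x).
\end{equation}
The constant $C$ depends only on $C_0$ and the parameters.
\end{prop}

\begin{proof}
We build $B$ from three pieces.

\emph{A Dirichlet solution.} The Dirichlet heat kernel on the half line $x>0$ is
\[
\Gamma(t,x,y)=(4\pi dt)^{-1/2}\me^{-(x-y)^2/(4dt)}\big(1-\me^{-xy/(dt)}\big).
\]
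It satisfies
\[
0\leq\Gamma\leq Cxy\,t^{-3/2},\qquad \int_0^\infty\Gamma\md y\leq1,\qquad
\partial_x\Gamma(t,0,y)=(4\pi d^3)^{-1/2}\,y\,t^{-3/2}\me^{-y^2/(4dt)} .
\]
Hence, for any $\phi$,
\begin{align*}
\int_0^\infty\Gamma(t,x,y)\me^{\eta y}|\phi(y)|\md y&\leq C(1+x)(1+t)^{-3/2}\|\phi\|_+,\\
\int_0^\infty\partial_x\Gamma(t,0,y)\me^{\eta y}|\phi(y)|\md y&\leq C\min\{t^{-1/2},t^{-3/2}\}\|\phi\|_+ .
\end{align*}
If the last integral is restricted to $y>1$, the factor $\me^{-1/(4dt)}$ improves its bound to $C(1+t)^{-3/2}\|\phi\|_+$. Now let
\[
D(t,x)\coloneqq\int_1^\infty\Gamma(t,x,y)\me^{\eta y}|W_0(y)|\md y+\int_0^t\!\!\int_0^\infty\Gamma(t-\tau,x,y)\me^{\eta y}|F(\tau,y)|\md y\md\tau .
\]
Then $\partial_tD=d\partial_{xx}D+\me^{\eta x}|F|$ for $x>0$, and $D(t,0)=0$. Since the data are bounded, $D$ and $\partial_xD$ are continuous for $t>0$, $x\geq0$. Splitting the time integral at $t/2$ and using \eqref{eq:data}, we get
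\begin{equation}\label{eq:D}
0\leq D(t,x)\leq C\epsilon(1+x)(1+t)^{-3/2},\qquad \partial_xD(t,0)\leq C\epsilon(1+t)^{-3/2}.
\end{equation}

\emph{A dipole.} With $T\coloneqq3/(2a)$, let
\[
h(t,x)\coloneqq\frac{1+\eta x}{(t+T)^{3/2}}\exp\Big(-\frac{(x+1/\eta)^2}{4d(t+T)}\Big),\qquad x\geq0 .
\]
This is a multiple of the $x$-derivative of a translated heat kernel, so $\partial_th=d\partial_{xx}h$. Directly from the formula,
\begin{equation}\label{eq:h}
\partial_th\geq-ah,\qquad \partial_xh\leq\eta h,\qquad
h(t,x)\leq\frac{C(1+x)}{(1+t)^{3/2}},\qquad h(t,0)\geq\frac{1}{C(1+t)^{3/2}} .
\end{equation}

\emph{A term for the wake.} With $\delta'\coloneqq\min\{\delta,\delta_v\}$, let
\[
b(t,x)\coloneqq a^{-1}C_0N\me^{-\theta t}\big(\me^{\delta'x}-\me^{\delta x}\big)\ \text{ for }x\leq0,\qquad b(t,x)\coloneqq0\ \text{ for }x\geq0 .
\]
Either $\delta'=\delta$ and $b\equiv0$, or $\delta'=\delta_v$. In both cases the first bound in \eqref{eq:Best} holds.

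For a large constant $M$, define
\begin{equation}\label{eq:B}
B(t,x)\coloneqq\begin{cases}
\me^{-\eta x}\big(D(t,x)+M\epsilon\,h(t,x)\big),&x\geq0,\\
M\epsilon\,h(t,0)\,\me^{\delta x}+b(t,x),&x\leq0 .
\end{cases}
\end{equation}
The two expressions agree at $x=0$, and the second bound in \eqref{eq:Best} follows from \eqref{eq:D} and \eqref{eq:h}. Four points remain. In each of them the required size of $M$ is independent of $\epsilon$ and $N$, because $N\leq\epsilon$.

\begin{enumerate}[label=(\roman*)]
\item For $x>0$ we have $\cM(\me^{-\eta x}\phi)=\me^{-\eta x}(\partial_t\phi-d\partial_{xx}\phi)$, so $\cM B=|F|$.

\item For $x<0$ we have $\cM(\phi(t)\me^{\xi x})=\big(\phi'+(2\alpha-a-d\xi^2-s\xi)\phi\big)\me^{\xi x}$. The coefficient of $\phi$ equals $2a$ for $\xi=\delta$ and is at least $2a$ for $\xi=\delta'$. Since $\partial_th\geq-ah$ and $\theta\leq a$, this gives $\cM B\geq aB$. Take $M$ so large that $aMh(t,0)\geq C_0\me^{-\theta t}$ for all $t\geq0$. Then
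\[
\cM B\geq aB\geq C_0N\me^{-\theta t}\me^{\delta'x}\geq|F| .
\]

\item At $x=0$, the distribution $\cM B$ has a point mass of weight $d\,[\partial_xB(t,0^-)-\partial_xB(t,0^+)]$. Since $D(t,0)=0$ and $\partial_xh\leq\eta h$,
\[
\partial_xB(t,0^-)-\partial_xB(t,0^+)\geq\delta M\epsilon\,h(t,0)-CN\me^{-\theta t}-\partial_xD(t,0).
\]
By \eqref{eq:D} and \eqref{eq:h}, the right side is nonnegative for all $t>0$ if $M$ is large.

\item At $t=0$ we have $\me^{-\eta x}D=|W_0|$ for $x>1$. For $x\leq1$, the term containing $M$ dominates $|W_0|$ if $M$ is large, by \eqref{eq:data} and because $h(0,\cdot)$ has a positive minimum on $[0,1]$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Nonlinear stability}

\begin{thm}[Main result]\label{thm:main}
Let the parameters be admissible in the sense of Definition~\ref{def:adm}. There are $C,\epsilon_0,\theta>0$ with the following property. If
\[
\epsilon=\|P_0\|_\omega+\|v_0\|_\omega+\|v_0/\omega_v\|_\infty\leq\epsilon_0,
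\]
then the solution of \eqref{eq:main} with initial value $(Q+P_0,v_0)$ exists for all $t>0$. The perturbation $P=u-Q$ can be written as $P=E+\omega p$, where, for all $t>0$ and $x\in\R$,
\begin{equation}\label{eq:result}
|E(t,x)|+|v(t,x)|\leq C\me^{-\theta t}\omega_v(x)\Big\|\frac{v_0}{\omega_v}\Big\|_\infty,\qquad
|p(t,x)|\leq C\epsilon\,\frac{1+|x|}{(1+t)^{3/2}} .
\end{equation}
If in addition $\beta\neq0$, $g(-\eta)>0$ and $v_0\not\equiv0$, then
\begin{equation}\label{eq:unbounded}
\sup_{t>0}\,\sup_{x\in\R}\frac{|P(t,x)|}{(1+|x|)\,\omega(x)}=\infty .
\end{equation}
\end{thm}

\begin{rmk}[Comparison with the original statement]
By Lemma~\ref{lem:Pi}, this contains \cite[Theorem 3]{FHSS}. The norm $\|v_0/\omega_v\|_1$ and the restriction $\delta<2\delta_v$ used there are not needed. We have corrected two slips in that statement. Its smallness condition lists $|v_0|/\omega$ twice under the integral, where the proof uses $|P_0|/\omega$ and $|v_0|/\omega$. Also, its instability assertion has to exclude $v_0\equiv0$, for which $E$ vanishes.
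\end{rmk}

\subsubsection{Subtracting the correction}

The bound on $v$ is Lemma~\ref{lem:v}. In particular $v$ is bounded, and so is $u(0)$. Since $f(u)\to\mp\infty$ as $u\to\pm\infty$, large positive and negative constants are super- and subsolutions of the $u$-equation. Hence $u$ exists for all time and is bounded.

Let $u_*\coloneqq(1-a/(3\alpha))^{1/2}\in(0,1)$. Then
\begin{equation}\label{eq:fprime}
f'\leq\alpha\ \text{ on }\R,\qquad f'\leq a-2\alpha\ \text{ on }[u_*,\infty).
\end{equation}
A fixed translation in $x$ changes $\omega$, $\omega_v$ and $1+|x|$ by bounded factors only. We may therefore assume that $Q(0)>u_*$. We also assume $\epsilon\leq1$.

Let $\chi$ be smooth, with $\chi=0$ for $x\leq0$ and $\chi=1$ for $x\geq1$. With $z$ from Proposition~\ref{prop:corr}, set
\[
Z\coloneqq\chi z,\qquad W\coloneqq P-Z,\qquad \Phi(w)\coloneqq f(Q+Z+w)-f(Q+Z).
\]
By \eqref{eq:main} and \eqref{eq:z},
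\begin{equation}\label{eq:W}
\partial_tW=d\partial_{xx}W+s\partial_xW+\Phi(W)+F,\qquad W(0)=W_0\coloneqq P_0-\chi z(0),
\end{equation}
where
\[
F=\big[\beta(1-\chi)v+2d\chi'\partial_xz+(d\chi''+s\chi')z\big]-\chi r-\alpha Z(3Q^2+3QZ+Z^2).
\]

We check \eqref{eq:data}. For $x<0$ we have $W_0=P_0$ and $F=\beta v$, so the definition of $\epsilon$ and Lemma~\ref{lem:v} give the bounds there. For $x>0$, the bracket vanishes outside $[0,1]$ and is $O(N\me^{-\theta t})$. The terms $\chi z(0)$ and $\chi r$ are controlled by \eqref{eq:zest}. Finally, $Q\leq C\me^{-\gamma x}$ and $|Z|\leq CN\me^{-\theta t}\me^{-\gamma x}$, so the cubic term is $O(N\me^{-\theta t}\me^{-3\gamma x})$, and $\|\me^{-3\gamma x}\|_+<\infty$ because $3\gamma>\eta$. Thus \eqref{eq:data} holds with $C_0$ independent of the data.

\subsubsection{Nonlinear decay by comparison}

Let $B$ and $b$ be given by Proposition~\ref{prop:barrier}. By \eqref{eq:Best} we have $0\leq B\leq C\epsilon$ everywhere. Choose $\epsilon_0$ so small that $B\leq Q(0)-u_*$. For $x<0$ we then have $Z=0$ and $Q-B\geq u_*$. So \eqref{eq:fprime} and the mean value theorem give, on both half lines,
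\[
\Phi(B)\leq c(x)B,\qquad -\Phi(-B)\leq c(x)B .
\]
We combine this with \eqref{eq:W} and $\cM B\geq|F|$. For either sign, $w\coloneqq\pm W-B$ satisfies
\[
\partial_tw-d\partial_{xx}w-s\partial_xw\leq\pm\big(\Phi(W)-\Phi(\pm B)\big)=\ell w,
\]
where $\ell$ is a difference quotient of $f$ at bounded arguments, and hence is bounded. Since $w(0)\leq0$, the comparison principle \eqref{eq:cp} yields
\[
|W|\leq B .
\]
Let $W_b\coloneqq\max\{-b,\min\{W,b\}\}$, so that $|W_b|\leq b$ and $|W-W_b|\leq B-b$. Define
\[
E\coloneqq Z+W_b,\qquad p\coloneqq(W-W_b)/\omega .
\]
Then $P=E+\omega p$. As $Z$ vanishes for $x\leq0$, the estimates \eqref{eq:zest} and \eqref{eq:Best} give \eqref{eq:result}. When $\delta\leq\delta_v$ we have $b\equiv0$, and $E=\chi\cdot(\check m_t*v_0)$ is explicit.

\subsubsection{Growth in the fixed weight}

Suppose that \eqref{eq:unbounded} fails, so that $|P|\leq C_1(1+|x|)\omega$ for some $C_1$ and all $t$. For $-\eta<\Re\nu<0$, write $\hat\phi(\nu)\coloneqq\int_\R\me^{-\nu x}\phi(x)\md x$. The function $\hat v_0$ is holomorphic in this strip and does not vanish identically. Since $g(-\eta)>0$, the inequality $\Re\sigma_v>0$ holds on a nonempty open subset of the strip. So we can fix $\nu$ in the strip with $\Re\sigma_v(\nu)>0$ and $\hat v_0(\nu)\neq0$.

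Let $\Psi\coloneqq f(Q+P)-f(Q)$. As $P$ is bounded, $|\Psi|\leq C|P|$. Hence $\hat P(t,\nu)$ and $\hat\Psi(t,\nu)$ converge absolutely and are bounded in $t$. Moreover, $\hat v(t,\nu)=\me^{t\sigma_v(\nu)}\hat v_0(\nu)$. Test the equation
\[
\partial_tP=d\partial_{xx}P+s\partial_xP+\Psi+\beta v
\]
against $\me^{-\nu x}$ times a cutoff, move all derivatives onto the test function, and remove the cutoff by dominated convergence. Integrating over $[t,t+1]$, we obtain
\[
\hat P(t+1,\nu)-\hat P(t,\nu)-\int_t^{t+1}\big((d\nu^2+s\nu)\hat P+\hat\Psi\big)(\tau,\nu)\md\tau
=\beta\hat v_0(\nu)\,\frac{\me^{\sigma_v(\nu)}-1}{\sigma_v(\nu)}\,\me^{t\sigma_v(\nu)} .
\]
The left side is bounded in $t$, while the right side is nonzero and grows exponentially. This contradiction proves \eqref{eq:unbounded} and completes the proof of Theorem~\ref{thm:main}.\qed

\appendix

\section{Proof of Lemma~\ref{lem:Pi}}\label{sec:app}

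\paragraph{The rate $\gamma_v$.}
Let $\gamma_1>0$ solve $8\gamma_1^3+4\gamma_1=s$. Then $g(-\gamma_1)=g(0)=\mu$, and $g\leq\mu$ on $[-\gamma_1,0]$ by convexity. Since $g(-\eta)>0$, we have $\gamma_1<\eta$. For $\Re\lambda>\mu$, no root of $\sigma_v(\nu)=\lambda$ lies in the strip $-\gamma_1\leq\Re\nu\leq0$. By continuity,
\[
\Re\nu_{1,2}(\lambda)\leq-\gamma_1,\qquad \Re\nu_{3,4}(\lambda)\geq0\qquad\text{whenever }\Re\lambda\geq\mu .
\]
This shows $\gamma_v\geq\gamma_1$.

Now let $k=(1+3\gamma_1^2)^{1/2}$ and $\lambda\coloneqq\sigma_v(-\gamma_1+\mbi k)=\mu+4\mbi\gamma_1k$. The root $-\gamma_1+\mbi k$ must be $\nu_1(\lambda)$ or $\nu_2(\lambda)$, so at least three roots have real part greater than $-\eta$. To the right of the curve $\sigma_v(-\eta+\mbi\R)$, the number of such roots is constant and equals two, its value for $\lambda\gg1$. Hence $\lambda\in\Omega$, as $M_l$ is large, and $\gamma_v=\gamma_1$. In particular, $g(-\gamma_v)=\mu<0$ and $\eta/3<\gamma_v<\eta$, which gives (H1).

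\paragraph{The resonances.}
Suppose that $\zeta\in\cZ$ has $\Re\lambda_\zeta\geq0$. Since $\zeta$ is not real and $\lambda_\zeta=d(\zeta+\eta)^2$, we must have $\Re\zeta>-\eta$. Thus $\zeta=-\eta+\sqrt{\lambda_\zeta/d}$. Also $\sigma_v(\zeta)=\lambda_\zeta$ and $\Re\zeta<0$, so $\zeta$ is $\nu_1(\lambda_\zeta)$ or $\nu_2(\lambda_\zeta)$. Then $\lambda_\zeta$ is a resonance pole in the closed right half plane, which is excluded on $\Pi$. This gives (H2).\qed

\paragraph{Necessity of $g(\delta_v)<0$.}
Suppose that $|v|\leq C\me^{-\theta t}\omega_v$ for $t\geq1$, for some $\theta>0$ and some compactly supported $v_0\not\equiv0$. Then $\me^{t\sigma_v(\nu)}\hat v_0(\nu)=O(\me^{-\theta t})$ for each $\nu$ with $-\gamma<\Re\nu<\delta_v$. The zeros of $\hat v_0$ are isolated, so $\Re\sigma_v\leq-\theta$ on the closure of this strip. In particular, $g(\delta_v)\leq-\theta$.

\begin{thebibliography}{99}

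\bibitem{AW78}
D.~G. Aronson and H.~F. Weinberger.
Multidimensional nonlinear diffusion arising in population genetics.
{\em Adv. Math.}, 30:33--76, 1978.

\bibitem{avery21}
M.~Avery and A.~Scheel.
Asymptotic stability of critical pulled fronts via resolvent expansions near the essential spectrum.
{\em SIAM J. Math. Anal.}, 53, 2021. arXiv:2012.02722.

\bibitem{ebert00}
U.~Ebert and W.~van Saarloos.
Front propagation into unstable states: universal algebraic convergence towards uniformly translating pulled fronts.
{\em Phys. D}, 146:1--99, 2000.

\bibitem{faye19}
G.~Faye and M.~Holzer.
Asymptotic stability of the critical Fisher-KPP front using pointwise estimates.
{\em Z. Angew. Math. Phys.}, 70:Art.~13, 2019.

\bibitem{faye17}
G.~Faye, M.~Holzer, and A.~Scheel.
Linear spreading speeds from nonlinear resonant interaction.
{\em Nonlinearity}, 30:2403--2442, 2017.

\bibitem{FHSS}
G.~Faye, M.~Holzer, A.~Scheel, and L.~Siemer.
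Invasion into remnant instability: a case study of front dynamics.
{\em Indiana Univ. Math. J.}, 71, 2022. Numbering and quoted statements refer to arXiv:2009.02106.

\bibitem{fife77}
P.~C. Fife and J.~B. McLeod.
The approach of solutions of nonlinear diffusion equations to travelling front solutions.
{\em Arch. Ration. Mech. Anal.}, 65:335--361, 1977.

\bibitem{gallay94}
T.~Gallay.
Local stability of critical fronts in nonlinear parabolic partial differential equations.
{\em Nonlinearity}, 7:741--764, 1994.

\bibitem{garenaux}
L.~Gar\'enaux.
Nonlinear convective stability of a critical pulled front undergoing a Turing bifurcation at its back: a case study.
arXiv:2110.02946, 2021.

\bibitem{HNRR}
F.~Hamel, J.~Nolen, J.-M. Roquejoffre, and L.~Ryzhik.
A short proof of the logarithmic Bramson correction in Fisher-KPP equations.
{\em Netw. Heterog. Media}, 8:275--289, 2013.

\bibitem{holzer14}
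M.~Holzer.
Anomalous spreading in a system of coupled Fisher-KPP equations.
{\em Phys. D}, 270:1--10, 2014.

\bibitem{holzer16}
M.~Holzer.
A proof of anomalous invasion speeds in a system of coupled Fisher-KPP equations.
{\em Discrete Contin. Dyn. Syst.}, 36:2069--2084, 2016.

\bibitem{holzerscheel14}
M.~Holzer and A.~Scheel.
Criteria for pointwise growth and their role in invasion processes.
{\em J. Nonlinear Sci.}, 24:661--709, 2014.

\bibitem{ibrahim26}
S.~Ibrahim and Z.~Yue.
Nonlinear stability of critical Fisher--KPP fronts with weak nonlocal advection.
arXiv:2612.03808, 2026.

\bibitem{sandstede00}
B.~Sandstede and A.~Scheel.
Absolute and convective instabilities of waves on unbounded and large bounded domains.
{\em Phys. D}, 145:233--277, 2000.

\bibitem{sattinger}
D.~H. Sattinger.
On the stability of waves of nonlinear parabolic systems.
{\em Adv. Math.}, 22:312--355, 1976.

\bibitem{zumbrun98}
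K.~Zumbrun and P.~Howard.
Pointwise semigroup methods and stability of viscous shock waves.
{\em Indiana Univ. Math. J.}, 47:741--871, 1998.

\end{thebibliography}

\end{document}
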